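# A Short Proof That Real Rational Surfaces Are Quasi-Simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Degtyarev and Kharlamov that real rational surfaces with homeomorphic real structures are deformation equivalent. The only classification used is Comessatti's list of minimal models. The deformations come from convexity, and the obstructions from the signs of rational functions.

## 1. Introduction

A complex rational surface is determined up to deformation by its intersection form. For a real one there is more to keep track of. The real part may have many components, each can be blown up any number of times, and one has to know which components can be exchanged by a deformation. A. Degtyarev and V. Kharlamov [DK] proved that the topology of the real structure nevertheless determines the deformation class. Here we give a simpler proof of their theorem.

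Special cases were known earlier: cubic surfaces (L. Schläfli and F. Klein) and Del Pezzo surfaces (A. Degtyarev, I. Itenberg, and V. Kharlamov [DIK]). For the general case we know of no proof other than that of [DK], on which later work relies (see, e.g., [KS] and [FK2]). That proof starts from A. Comessatti's list of minimal models [Co] and calls on three further classifications: that of real conic bundles up to elementary transformations, that of hyperelliptic curves on ruled surfaces up to rigid isotopy, and that of real Del Pezzo surfaces of degrees 1 and 2 up to deformation. Permutations of the components are then realized by symmetric models and obstructed by the intersection form of the quotient by the real structure.

We keep the outer frame of [DK]: pass to a minimal model, recognize its type from the lattice of invariant classes, and move the blow-up centers. The three classifications, the symmetric models, and the quotient are replaced by two observations.

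First, fix a point inside each sphere of the real part. The equations that keep these points in distinct components are then automatically nonsingular. For conic bundles the relevant equations form a convex set, and for Del Pezzo surfaces any two are joined by three segments. As the points are numbered, this yields the deformations and the permutations at once.

Second, a real rational function with divisor $D+\bar D$ has a constant sign on each component, and these signs are a topological invariant of the class of $D$. They rule out the remaining permutations. For a conic bundle the functions needed are just $(t-a)/(t-b)$.

Both ideas have precedents. Shrinking ovals by adding a square goes back to D. Hilbert and K. Rohn. A similar three-segment path, W. Thurston's trick, is applied to symplectic forms in [KS]. Our counts of real zeros are related to the hyperbolic embeddings of M. Kummer, C. Le Texier, and M. Manzaroli [KLM]. The signs are a form of the classical evaluation of Brauer classes on real components (see, e.g., V. Nikulin [Ni]). For degree 1, permutations of the ovals of the branch curve were studied by S. Erdoğan Demir [E], and computations with oval classes in $E_8/2E_8$ appear in the work of S. Finashin and V. Kharlamov [FK1].

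*Remark.* Proposition 6.1.4 of the arXiv version of [DK] asserts that the four spheres of the minimal Del Pezzo surface of degree 1 can be permuted cyclically. In fact they form two pairs that cannot be exchanged, see 5.3.1. The main theorem stands, but the list of invariants has to be amended as in 6.2.

## 2. Main Result

### 2.1. Basic definitions

A *real surface* is a compact nonsingular complex surface $X$ together with an anti-holomorphic involution $\operatorname{conj}$, its *real structure*. We write $\bar x$ for $\operatorname{conj}x$, and likewise for divisors. The fixed point set $X_{\mathbb R}$ is the *real part*. The word *rational* always means rational over $\mathbb C$. A *blow-up* is centered either at a real point or at a pair of conjugate points. We denote by $S$ the sphere, by $V_1$ the real projective plane, and by $C$ the conic without real points.

A *real deformation* is an equivariant proper holomorphic submersion of a threefold with a real structure onto a disk. *Deformation equivalence* is generated by real isomorphisms and by passing from one real fiber of a real deformation to another. Following [DK], we call $X$ *quasi-simple* if every real surface in the complex deformation class of $X$ whose real structure is diffeomorphic to that of $X$ is deformation equivalent to $X$.

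### 2.2. Main theorem

*Two real rational surfaces with homeomorphic real structures are deformation equivalent. In particular, real rational surfaces are quasi-simple.*

The second assertion follows from the first because complex deformations preserve rationality [BHPV, Chapter VI].

### 2.3. Marked surfaces

A *marking* of a real surface is a numbering of the components of its real part. Markings are carried along by deformations and blow-ups. Two marked surfaces are *equivalent* if some deformation equivalence between them respects the markings.

If nonsingular surfaces are given by equations depending polynomially on real parameters, their marked class is locally constant in the parameters, since the surfaces stay nonsingular for nearby complex values. We use this without further mention.

**2.3.1. Lemma.** *Let $X$ be obtained from a marked surface $Y$ by a sequence of blow-ups, $r_i$ of them at real points of the $i$-th component and $n$ at conjugate pairs. Then the marked class of $X$ depends only on that of $Y$ and on the numbers $r_i$, $n$.*

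*Proof.* Consider a single blow-up. Moving its center along a small analytic arc is a deformation. Since $Y\smallsetminus Y_{\mathbb R}$ and the components of $Y_{\mathbb R}$ are connected, only the kind of the center matters. Next, in a real deformation of $Y$ the center extends to a local real section or to a pair of conjugate local sections, which can be blown up. So the result depends only on the marked class of $Y$. Finally, two consecutive blow-ups commute, because the second center can be chosen off the exceptional curves of the first. ∎

### 2.4. Plan of the proof

Our starting point is the following result of Comessatti [Co]; for this formulation see J. Kollár [Ko, §§1–3].

**2.4.1. Theorem.** *Every real rational surface is obtained by blow-ups from one of the following surfaces $Y$:*

1. *$\mathbb P^2$, or one of the four real forms of the quadric: the ellipsoid, $\mathbb P^1\times\mathbb P^1$, $C\times\mathbb P^1$, $C\times C$;*
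2. *a ruled surface $\mathbb P(\mathcal O\oplus\mathcal L)$, where $\mathcal L$ is a real line bundle of degree $a\ge2$ on $\mathbb P^1$ or on $C$;*
3. *a conic bundle over $\mathbb P^1$ with $2m\ge4$ singular fibers, each a pair of conjugate lines; here $Y_{\mathbb R}=mS$, and the spheres project onto $m$ disjoint arcs whose endpoints are the singular values;*
4. *a Del Pezzo surface of real Picard number $1$ and degree $d=2$ or $1$; here $Y_{\mathbb R}=4S$ or $V_1\sqcup4S$, respectively.* ∎

The real part is disconnected exactly in cases (3) and (4). In Sections 3 and 4 we show that suitably marked surfaces of the same type are equivalent. In Section 5 we recognize the suitable markings topologically. Lemma 2.3.1 then finishes the proof in Section 6.

## 3. Conic Bundles

Let $Y$ be as in 2.4.1(3). A marking is *cyclic* if it lists the spheres in the order in which their arcs occur on $\mathbb P^1_{\mathbb R}$, starting anywhere and going in either direction. The open intervals between the arcs are the *gaps*.

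Recall (see, e.g., [FK2, §2.1]) that a real conic bundle is the zero set of a real quadratic form $q\colon W\to\mathcal O(k)$ in the bundle $\mathbb P(W)$ of lines of a real vector bundle $W$ of rank 3. The singular fibers lie over the $3k-2\deg W$ zeros of $\det q$, and these zeros are simple. Conversely, if the zeros of $\det q$ are simple, the surface is nonsingular: near a singular fiber its equation is $x^2+y^2+tz^2=0$.

### 3.1. Theorem

*For a given $m$, all cyclically marked conic bundles 2.4.1(3) are equivalent.*

We construct a connected family and then show that it contains all these surfaces.

### 3.2. A connected family

Take real points $t_1<u_1<t_2<\dots<t_m<u_m=\infty$ and nonzero real linear forms $\ell_1,\dots,\ell_m$ in $z\in\mathbb C^3$. The spaces
$$W_t=\{(z,w)\in\mathbb C^3\times\mathbb C^m : \ell_i(z)=(t-t_i)w_i\text{ for all }i\},\qquad W_\infty=\{w=0\}$$
form a bundle $W$ of rank 3. The projection to $z$ identifies $W$ with the subsheaf of $\mathcal O^3$ given by the conditions $\ell_i(z(t_i))=0$, so $\deg W=-m$. The kernel of this projection on the fiber $W_{t_i}$ is spanned by the $i$-th basis vector $e_i$ of $0\times\mathbb C^m$.

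Consider the real quadratic forms $Q(z,w)$ such that, for all $i$,
$$Q(e_i)>0\quad\text{and}\quad Q\text{ is negative definite on the real vectors of }W_{u_i}. \tag{3.2.1}$$
They form a convex set, which contains $\sum w_i^2-\lambda\sum z_j^2$ for $\lambda\gg0$. Thus the set of all data $(t_i,u_i,\ell_i,Q)$ is open and has nonempty convex fibers over the connected set of the $(t_i,u_i,\ell_i)$. Hence it is connected.

Put $q=Q|_W$. The largest eigenvalue of $q_t$ is positive at each $t_i$ and negative at each $u_i$. So it vanishes inside each of the $2m$ intervals into which these points cut $\mathbb P^1_{\mathbb R}$. This accounts for all $2m$ zeros of $\det q$, which are therefore simple. Hence the surface $q=0$ is nonsingular. Its real part has $m$ components, lying over arcs around $t_1,\dots,t_m$, and we mark them in this order. By connectedness, all marked surfaces so obtained are equivalent.

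### 3.3. Proof of 3.1

Let $Y=\{q=0\}\subset\mathbb P(W)$ be cyclically marked. Since $3k-2\deg W=2m$, the number $k$ is even. After twisting $W$ we have $k=0$ and $\deg W=-m$.

The form $q$ is definite over the gaps and indefinite inside the arcs. At each end of an arc only one eigenvalue changes sign, so $q$ has the same sign over all gaps. We may assume it negative.

Choose the coordinate $t$ and points $t_1<u_1<\dots<t_m<u_m=\infty$ so that $t_i$ is inside the $i$-th arc and the $u_i$ are in the gaps. Pick real vectors $p_i\in W_{t_i}$ with $q(p_i)>0$. Let $W'\supset W$ be the bundle whose sections may have at each $t_i$ a simple pole with residue proportional to $p_i$. It has degree 0.

*The bundle $W'$ is trivial.* Otherwise, being a sum of line bundles, it has a summand of positive degree, and hence a nonzero real section $\sigma$ vanishing at $\infty$. Then
$$q(\sigma(t))\prod_i(t-t_i)^2$$
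is a polynomial of degree at most $2m-2$. It is nonnegative at each $t_i$ and negative at all but finitely many points of the gaps. So it has at least $2m$ zeros, counted with multiplicity, which is a contradiction.

Choose a real trivialization $W'=\mathcal O^3$. The subsheaf $W$ is then given by conditions $\ell_i(z(t_i))=0$, so it is the bundle of 3.2. The vectors $p_i$ and $e_i$ are proportional, as both span the kernel of $W_{t_i}\to W'_{t_i}$.

It remains to extend $q$ to a form $Q$. Near $t_i$, the fibers of $W$ have as coordinates $w_i$ and two linear forms in $z$. Expand $q$ in powers of $t-t_i$ and use $(t-t_i)w_i=\ell_i(z)$. This gives
$$q=a_iw_i^2+w_in_i(z)+(\text{a form in }z\text{ with coefficients regular at }t_i),$$
where $a_i$ is a real constant and $n_i$ is a real linear form. As a form in $z$, the expression $a_iw_i^2+w_in_i(z)$ has no pole other than $t_i$. Hence $q-\sum_i\bigl(a_iw_i^2+w_in_i(z)\bigr)$ is a form in $z$ whose coefficients are regular on $\mathbb P^1$, and thus constant.

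So $q=Q|_W$ for a real form $Q$, and (3.2.1) holds by the choice of $p_i$ and $u_i$. Thus $Y$, with its marking, belongs to the family 3.2. ∎

## 4. Other Minimal Surfaces

### 4.1. Separating forms

A real Del Pezzo surface $Y$ of degree $d=2$ or $1$ has a real equation $y^2=f(u,v,x)$, see [Ko, §6]. If $d=2$, then $f$ is a quartic form. If $d=1$, then $u,v,x,y$ have weights $1,1,2,3$ and $f=x^3+\cdots$ has weight 6. Below, $f$ always denotes a real form of this shape. The surface $y^2=f$ is nonsingular whenever the curve $f=0$ is.

Let $Z=(\mathbb R^3\smallsetminus0)/\mathbb R^*$, the action having the weights of $u,v,x$. For $d=2$ this is the real projective plane. For $d=1$ it is a sphere: a cylinder with generatrices $(u:v)=\mathrm{const}$, closed up by the two *poles* $p_0=(0,0,1)$ and $(0,0,-1)$. Its *plane sections* are the circles $x=c(u,v)$, where $c$ is a quadratic form.

The real part $Y_{\mathbb R}$ is a double covering of $Z_f=\{f\ge0\}\subset Z$, folded along $f=0$ and, if $d=1$, branched at $p_0$. For $Y$ as in 2.4.1(4), the components of $Y_{\mathbb R}$ thus correspond to those of $Z_f$. The component over $p_0$ has odd Euler characteristic, so it is $V_1$.

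Let $P=(p_1,\dots,p_4)$ be points of $Z$. We say that $f$ *separates* $P$ if $f(p_i)>0$ for all $i$ and the points $p_i$, including $p_0$ if $d=1$, lie in distinct components of $Z_f$. The equation of any surface 2.4.1(4) separates some $P$: take one point under each sphere.

For $d=2$ we call $P$ *generic* if no three of its points are collinear. For $d=1$ we call it generic if its points lie on four distinct generatrices and not on one plane section.

**4.1.1. Lemma.** *If $f$ separates $P$, then $P$ is generic, the curve $f=0$ is nonsingular, and every component of $Z_f$ contains one of the $p_i$.*

*Proof.* On a line through three of the points ($d=2$), the form $f$ would change sign at least 6 times. On a plane section through four of them ($d=1$), it would do so at least 8 times. Both numbers exceed the degree. On a generatrix, $f$ is a monic cubic in $x$, so the set $f\ge0$ has at most one component besides the one adjacent to $p_0$. Thus $P$ is generic.

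The curve $f=0$ has arithmetic genus $\gamma=3$ or $4$, and there are $\gamma+1$ points $p_i$. The component of $Z_f$ containing $p_i$ has infinite frontier, since a finite set cannot disconnect $Z$. It therefore contains a smooth point of the reduced curve, and with it the image of a real circle of the normalization. We obtain $\gamma+1$ circles with disjoint images.

By Harnack's inequality, an irreducible curve of geometric genus $\gamma'$ supplies at most $\gamma'+1$ circles. If $f$ were reducible over $\mathbb C$, there would be at most three circles with disjoint images:

- for $d=2$, a cubic supplies at most two, a conic at most one, and all lines together at most one, since real lines meet;
- for $d=1$, a factor of degree $k\le2$ in $x$ has genus at most $k-1$ and supplies at most $k$.

So $f$ is irreducible of geometric genus $\gamma$. The curve is then nonsingular and has no circle left to bound a further component of $Z_f$. ∎

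**4.1.2. Lemma.** *For a generic $P$, the forms separating $P$ make up a nonempty connected set.*

*Proof.* There is a form $N\ge0$, of the same weight as $f$, whose zeros in $Z$ are exactly $p_1,\dots,p_4$ and, if $d=1$, the poles. For $d=2$ take the sum of the squares of two conics spanning the pencil through $P$. For $d=1$ take
$$N=\sum_{i=1}^4\ell_i(u,v)^2\,\bigl(x-c_i(u,v)\bigr)^2,$$
where $\ell_i=0$ is the generatrix through $p_i$ and $x=c_i$ is the plane section through the other three points. Indeed, away from the poles at most one $\ell_i$ vanishes. So a zero of $N$ lies on three faces of the tetrahedron spanned by $P$ in the space with coordinates $(u^2:uv:v^2:x)$, and is one of its vertices. Note that this $N$ has no term $x^3$.

If $f$ separates $P$, then so does $f-\lambda N$ for all $\lambda\ge0$: the values at the $p_i$ are unchanged and $Z_f$ only shrinks.

If $f$ is merely positive at the $p_i$, then $f-\lambda N$ separates $P$ for $\lambda\gg0$, because it is negative outside fixed disjoint neighborhoods of the zeros of $N$. In particular, separating forms exist. Moreover, one $\lambda$ serves for any compact set of such $f$, for instance a segment. Hence two separating forms $f$, $f'$ are joined, through separating forms, by the polygonal path
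$$f,\qquad f-\lambda N,\qquad f'-\lambda N,\qquad f'.\qquad∎$$

### 4.2. Del Pezzo surfaces

Let $d=1$ and let $P$ be generic. Call $p_i$ *upper* if $x-c_i>0$ at $p_i$, and *lower* otherwise. Choose $u,v$ so that $p_i=(t_i,1,x_i)$, and put
$$\Pi_i=\prod_{j\ne i}(t_i-t_j),\qquad \Delta=\sum_{i=1}^4\frac{x_i}{\Pi_i}.$$
By Lagrange's formula, $\Delta$ is the coefficient of $t^3$ in the polynomial of degree $\le3$ taking the values $x_i$ at the $t_i$. So, for distinct $t_i$, genericity means $\Delta\ne0$. For the same reason every form $g$ of weight 2 satisfies
$$g(p_0)=\sum_{i=1}^4\frac{g(p_i)}{\Delta\Pi_i}. \tag{4.2.1}$$
Taking $g=x-c_i$, we see that $p_i$ is upper if and only if $\Delta\Pi_i>0$. Thus upper and lower points alternate around the cylinder.

A marking $F_0,\dots,F_4$ of a surface of degree 1 is *standard* if $F_0=V_1$ and $F_2$, $F_4$ lie over the upper points of some configuration separated by $f$. We call $F_2$, $F_4$ the *upper pair*. (By 5.3.1 below, it does not depend on the choices.)

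**4.2.2. Theorem.** *Among the surfaces 2.4.1(4), all marked surfaces of degree $2$ are equivalent, and so are all surfaces of degree $1$ with a standard marking.*

*Proof.* By 4.1.1 and 4.1.2, a generic $P$ determines a marked class, namely that of $y^2=f$ for any $f$ separating $P$. This class is locally constant in $P$, as $f$ also separates all nearby configurations.

If $d=2$, all generic $P$ are projectively equivalent over $\mathbb R$.

If $d=1$ and $p_2,p_4$ are upper, the alternation lets us change $u,v$ linearly so that $t_1<t_2<t_3<t_4$. Then $\Delta>0$. These inequalities define a connected set of generic configurations, since $\Delta$ is linear in the $x_i$. ∎

### 4.3. Connected or empty real part

**4.3.1. Proposition.** *Let $X$ be a real rational surface with $X_{\mathbb R}$ connected or empty. Then, up to deformation, $X$ is obtained by blow-ups from a surface $Y$ of 2.4.1(1) that depends only on the topology of the real structure of $X$.*

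*Proof.* We first dispose of the ruled surfaces 2.4.1(2). Let $B$ be the base, and let $f_0,f_1,f_2$ be general real sections of $\mathcal L$. As $f_0,f_1$ have no common zero, the surfaces
$$f_0z_0+f_1z_1+\tau f_2z_2=0\quad\text{in }B\times\mathbb P^2$$
are nonsingular. For $\tau=0$ we get $\mathbb P(\mathcal O\oplus\mathcal L)$. For $\tau=1$ we get the projectivized kernel of $(f_0,f_1,f_2)\colon\mathcal O^3\to\mathcal L$. Over $\mathbb C$ this kernel is $\mathcal O(-k)\oplus\mathcal O(k-a)$ with $k=\lfloor a/2\rfloor$, since this condition is Zariski open and holds for the triple $(1,t^k,t^a)$. The surface is thus a real form of the quadric or a blown-up plane. By 2.3.1 we may therefore assume that $Y$ is in 2.4.1(1).

*Case 1: $X_{\mathbb R}$ is nonempty and orientable.* No center is real, and $Y_{\mathbb R}=X_{\mathbb R}$ determines $Y$.

*Case 2: $X_{\mathbb R}$ is nonorientable.* If $Y\ne\mathbb P^2$, then $Y$ is a quadric in $\mathbb P^3$ and some center is real. By 2.3.1 we may take it to be the first one. The projection from this point blows the surface down to $\mathbb P^2$. So we can take $Y=\mathbb P^2$.

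*Case 3: $X_{\mathbb R}=\varnothing$ and $b_2(X)>2$.* If $Y=C\times\mathbb P^1$, choose the first pair of centers $p,\bar p$ with distinct projections to $\mathbb P^1$. After blowing them up, contract the two fibers of $Y\to C$ through them. The result is $C\times B$, where $B$ is the pencil of curves of bidegree $(1,1)$ through $p,\bar p$. A real member of this pencil would meet a general real curve $C\times\{b\}$ in a single, hence real, point. So $B=C$, and we can take $Y=C\times C$.

*Case 4: $X_{\mathbb R}=\varnothing$ and $b_2(X)=2$.* The two candidates differ topologically. The surface $C\times\mathbb P^1$ receives an equivariant map from $C$ whose class has square zero. The surface $C\times C$ does not, because by Borsuk's theorem every equivariant map $C\to C$ has odd degree. ∎

## 5. Signs of Invariant Classes

### 5.1. The sign homomorphism

Let $X$ be a real rational surface with $X_{\mathbb R}\ne\varnothing$. As in [DK], let $L_+(X)\subset H^2(X;\mathbb Z)=\operatorname{Pic}X$ be the lattice of $\operatorname{conj}^*$-invariant classes. Its *roots* are the classes of square $-2$. Since $\operatorname{conj}^*[D]=-[\bar D]$, a class $[D]$ is invariant if and only if $D+\bar D$ is the divisor of a rational function $\varphi$. After rescaling, $\varphi$ is real.

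**5.1.1. Lemma.** *Each $\alpha\in L_+(X)$ determines a distribution of signs $\delta(\alpha)$ on the components of $X_{\mathbb R}$, up to simultaneous reversal, with the following properties:*

1. *$\delta(\alpha+\beta)=\delta(\alpha)\delta(\beta)$, and $\delta$ commutes with pull-back by equivariant continuous maps;*
2. *if $\alpha=[D]$ and $\varphi$ is as above, then $\delta(\alpha)$ is the sign of $\varphi$ away from its zeros and poles;*
3. *if $\alpha$ is dual to a spherical component, then $\delta(\alpha)$ is negative on this component and positive on the others.*

*Proof.* Let $\mathcal L$ be a topological complex line bundle of class $\alpha$. A *pairing* on $\mathcal L$ is a continuous family of nonzero sesquilinear forms $h_x\colon\mathcal L_x\times\mathcal L_{\bar x}\to\mathbb C$ with $h_{\bar x}(\eta,\xi)=\overline{h_x(\xi,\eta)}$. At a real point $h_x$ is a Hermitian form on a line. We define $\delta(\alpha)$ to be its sign.

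Two pairings differ by a nowhere zero function $g$ with $g(\bar x)=\overline{g(x)}$. As $X$ is simply connected, $g=e^\theta$ with $\theta$ continuous, and $\theta(\bar x)-\overline{\theta(x)}$ is a constant $2\pi ik$ with $k\in\mathbb Z$. So $g$ has sign $(-1)^k$ on all of $X_{\mathbb R}$, and $\delta(\alpha)$ does not depend on the pairing.

On $\mathcal O(D)$, whose local sections $\xi,\eta$ are meromorphic functions, the formula $\varphi(x)\,\xi(x)\,\overline{\eta(\bar x)}$ defines a pairing. This proves existence and (2). Tensor products and pull-backs of pairings give (1).

For (3), identify an invariant tubular neighborhood $T$ of the sphere with the unit disk bundle of its normal bundle $\nu$, viewed as a Hermitian line bundle. The involution acts on $T$ by $x\mapsto-x$. The bundle $\mathcal L$ is the pull-back of $\nu$ to $T$, glued to the trivial bundle outside $T$ by the tautological section over $\partial T$. Put $h=-\langle\,\cdot\,,\cdot\,\rangle$ on $T$. On $\partial T$ we have $h_x(x,-x)=1$, so $h$ extends by $1$ outside $T$. ∎

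### 5.2. Cyclic order

**5.2.1. Proposition.** *For a conic bundle 2.4.1(3) one has $L_+(Y)=D_{2m}$. If $m\ge3$, two spheres are neighbors in the cyclic order if and only if, for some root $\alpha$, the distribution $\delta(\alpha)$ has one sign on these two spheres and the opposite sign on all others.*

*Proof.* Let $l$ be the class of a fiber, and let $l_1,\dots,l_{2m}$ be classes of lines, one in each singular fiber. Invariant classes are orthogonal to $l$, so they have the form $\alpha=\sum a_il_i+bl$. Invariance means $\sum a_i+2b=0$, and $\alpha^2=-\sum a_i^2$. This is the lattice $D_{2m}$, and its roots are the differences of two lines taken from distinct singular fibers.

If these fibers lie over $t'$ and $t''$, then $\varphi=(t-t')/(t-t'')$. Hence the nonconstant distributions $\delta(\alpha)$ given by roots are exactly the divisions of the cycle of spheres into two intervals. ∎

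### 5.3. The upper pair

For a Del Pezzo surface 2.4.1(4) the real Picard number is 1, so $L_+(Y)=K^\perp$, where $K$ is the canonical class. This lattice is $E_7$ if $d=2$ and $E_8$ if $d=1$.

Let $d=1$. On $\Lambda=E_8/2E_8$ the intersection form is nondegenerate, and the function $\mathfrak q(\alpha)=\frac12\alpha^2\bmod2$ satisfies $\mathfrak q(\alpha+\beta)=\mathfrak q(\alpha)+\mathfrak q(\beta)+\alpha\cdot\beta$. The elements with $\mathfrak q=1$ are exactly the reductions of the 120 pairs of roots (see [CS]).

Fix a standard marking $F_0,\dots,F_4$. Define $s_i\in\Lambda$ by requiring $s_i\cdot\alpha=\langle\alpha,[F_i]\rangle\bmod2$ for all $\alpha\in E_8$. For $i\ge1$ this is the class of the sphere $F_i$, and these four spheres give pairwise orthogonal roots.

We identify $\delta(\alpha)$ with the set of those $i\in\{1,2,3,4\}$ for which the signs on $F_i$ and $F_0$ differ. By 5.1.1, $\delta$ becomes a linear map $\Lambda\to\mathbb Z_2^4$, and $s_I=\sum_{i\in I}s_i$ satisfies $\delta(s_I)=I$ for every $I\subset\{1,2,3,4\}$.

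**5.3.1. Proposition.** *The component $F_0$ is the only one with $\mathfrak q(s_i)=0$. The upper pair $U=\{2,4\}$ is the only subset of $\{1,2,3,4\}$ that is not of the form $\delta(\alpha)$ with $\alpha$ a root.*

*Proof.* Arnold's lemma [A] states that $\langle\alpha,[Y_{\mathbb R}]\rangle=\alpha\cdot\operatorname{conj}^*\alpha\bmod2$. This vanishes on $E_8$, so $s_0=s_1+\dots+s_4$. Thus $\mathfrak q(s_0)=0$, whereas $\mathfrak q(s_i)=1$ for $i\ge1$.

Let $\alpha$ be a root. By Riemann–Roch, $\alpha-K$ is the class of a curve $E$. The real curve $E+\bar E\in|-2K|$ is cut out by a nonzero real form $g$ of weight 2, and we can take $\varphi=g/u^2$. Suppose that $\delta(\alpha)=U$. Changing the sign of $g$ if necessary, we get $g\ge0$ at $p_0,p_1,p_3$ and $g\le0$ at $p_2,p_4$. In (4.2.1) the left side is then nonnegative and every term on the right is nonpositive. So $g$ vanishes at all five points, which is impossible for a generic $P$. Hence the roots miss $U$.

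Now let $I$ be any subset missed by the roots. Then $\mathfrak q$ vanishes on $s_I+\operatorname{Ker}\delta$, and therefore $\mathfrak q(\beta)=s_I\cdot\beta$ for all $\beta\in\operatorname{Ker}\delta$. The same holds for $U$. So $s_I+s_U$ is orthogonal to $\operatorname{Ker}\delta$. It is also orthogonal to $s_1,\dots,s_4$, which together with $\operatorname{Ker}\delta$ span $\Lambda$. Hence $s_I=s_U$, and $I=U$. ∎

## 6. Proof of the Main Theorem

### 6.1. Proof of Theorem 2.2

Let $\psi\colon X\to X'$ be an equivariant homeomorphism. It suffices to show that, up to deformation, $X$ and $X'$ blow down to surfaces $Y$ and $Y'$ that are equivalent for some markings matched by $\psi$. Indeed, in 2.3.1 the number $r_i$ is the drop in the Euler characteristic of the $i$-th component, and $2n=b_2(X)-b_2(Y)-\sum r_i$. These numbers are then the same for $X$ and $X'$.

If $X_{\mathbb R}$ is connected or empty, apply 4.3.1.

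Otherwise, blow $X$ and $X'$ down to surfaces $Y$ and $Y'$ as in 2.4.1(3) or (4). A real blow-up does not change $L_+$, and a conjugate pair of exceptional curves $E,\bar E$ adds the orthogonal root $E-\bar E$. So
$$L_+(X)=L_+(Y)\oplus n\langle-2\rangle$$
(cf. [DK, 5.1]). Since $L_+(Y)$ is $D_{2m}$, $E_7$, or $E_8$, it is the span of those roots of $L_+(X)$ that have product 1 with another root.

Both $X$ and $X'$ have negative signature, so $\psi$ preserves the orientation. It therefore induces an isometry $L_+(Y')\to L_+(Y)$, and $Y$, $Y'$ are of the same type. The components of the real parts of $Y$, $X$, $X'$, $Y'$ are identified by the blow-downs and $\psi$. Under this identification the isometry respects the values mod 2 of classes on the components and, by 5.1.1(1), the signs $\delta$.

Give $Y$ a cyclic marking if it is a conic bundle, any marking if it has degree 2, and a standard marking if it has degree 1. Transfer the marking to $Y'$. By 5.2.1 a cyclic marking stays cyclic (for $m=2$ every marking is cyclic). By 5.3.1 a standard marking stays standard. Hence the marked surfaces $Y$ and $Y'$ are equivalent by 3.1 or 4.2.2. ∎

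*Remark.* The argument applies unchanged if $\psi$ is only an equivariant homotopy equivalence.

### 6.2. Invariants

The proof also identifies a complete set of invariants.

**6.2.1. Theorem.** *A real rational surface $X$ with connected or empty real part is determined up to deformation by $b_2(X)$ and $X_{\mathbb R}$, except that $C\times C$ and $C\times\mathbb P^1$ are not equivalent. If $X_{\mathbb R}$ is disconnected, a complete set of invariants consists of $b_2(X)$, the lattice $L_+(Y)$, and the homeomorphism type of $X_{\mathbb R}$ equipped with*

1. *the cyclic order of the components, up to reversal, if $L_+(Y)=D_{2m}$;*
2. *no further structure, if $L_+(Y)=E_7$;*
3. *the component over $V_1$ and the upper pair, if $L_+(Y)=E_8$.* ∎

## References

- [A] V. I. Arnold, *On the arrangement of ovals of real plane algebraic curves, involutions of four-dimensional smooth manifolds, and the arithmetic of integral quadratic forms*, Funct. Anal. Appl. **5** (1971), 169–176.
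- [BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact complex surfaces*, 2nd ed., Springer, 2004.
- [Co] A. Comessatti, *Fondamenti per la geometria sopra le superficie razionali dal punto di vista reale*, Math. Ann. **73** (1912), 1–72; *Sulla connessione delle superficie razionali reali*, Ann. Mat. Pura Appl. **23** (1914), 215–283.
- [CS] J. H. Conway, N. J. A. Sloane, *Sphere packings, lattices and groups*, 3rd ed., Springer, 1999.
- [DIK] A. Degtyarev, I. Itenberg, V. Kharlamov, *Real Enriques surfaces*, Lecture Notes in Math. **1746**, Springer, 2000.
- [DK] A. Degtyarev, V. Kharlamov, *Real rational surfaces are quasi-simple*, J. Reine Angew. Math. **551** (2002), 87–99; arXiv:math/0102077.
- [E] S. Erdoğan Demir, *Monodromy groups of real Enriques surfaces*, arXiv:1108.5410.
- [FK1] S. Finashin, V. Kharlamov, *The real Mordell–Weil group of rational elliptic surfaces and real lines on del Pezzo surfaces of degree $K^2=1$*, arXiv:2409.01202.
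- [FK2] S. Finashin, V. Kharlamov, *On wall-crossing invariant combinations of Welschinger numbers for rational surfaces with a conic bundle*, arXiv:2610.02445.
- [KS] V. Kharlamov, V. Shevchishin, *Anti-symplectic involutions on rational symplectic 4-manifolds*, arXiv:2005.03142.
- [Ko] J. Kollár, *Real algebraic surfaces*, arXiv:alg-geom/9712003.
- [KLM] M. Kummer, C. Le Texier, M. Manzaroli, *Real-fibered morphisms of del Pezzo surfaces and conic bundles*, arXiv:2101.08703.
- [Ni] V. V. Nikulin, *On the Brauer group of real algebraic surfaces*, arXiv:alg-geom/9311011.
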